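\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Non-arithmetic hyperbolic manifolds can be\\ full of geodesic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed hyperbolic manifold with infinitely many maximal totally geodesic submanifolds is arithmetic. We prove that two finite versions of this criterion fail in every dimension $n\geq 3$. For every $\delta>0$, some closed non-arithmetic hyperbolic $n$-manifold contains a connected closed totally geodesic hypersurface that is $\delta$-dense in the Grassmann bundle. This answers a question of Al Assal and Lowe in the negative. We also construct closed non-arithmetic $n$-manifolds with at least $c\vol^{\,n-1-2/n}$ maximal totally geodesic surfaces. Hence the linear bound of Hu and Zhang for non-arithmetic ball quotients has no real hyperbolic analogue. The tools include the theorem of Mozes--Shah, separability of products of quasiconvex subgroups, and strong approximation.
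\end{abstract}

\section{Introduction}

Let $M$ be a closed hyperbolic $n$-manifold with $n\geq3$. A \emph{geodesic submanifold} of $M$ is the image of a totally geodesic immersion of a closed connected manifold of dimension between $2$ and $n-1$. It is \emph{maximal} if no other geodesic submanifold contains it. Following Lowe \cite{Lo}, a geodesic hypersurface $S$ is \emph{$\delta$-dense} if every point of the Grassmann bundle $\mathcal G_{n-1}M$ is within distance $\delta$ of a tangent space of $S$. It is \emph{well-distributed} if every point of $\HH^n$ lies in an embedded solid cube whose facets are contained in lifts of $S$.

Bader--Fisher--Miller--Stover \cite{BFMS}, and Margulis--Mohammadi \cite{MM} for $n=3$, prove that a non-arithmetic $M$ has only finitely many maximal geodesic submanifolds. In particular, $M$ is arithmetic if it contains a $\delta$-dense geodesic hypersurface for every $\delta>0$. Al Assal and Lowe \cite[Question 4]{AL} ask whether a single surface can be enough: must a closed hyperbolic $3$-manifold with a well-distributed geodesic surface be arithmetic? We show that no fixed amount of density is enough, in any dimension.

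\begin{theorem}\label{dense}
For every $n\geq 3$ and $\delta>0$, there is a closed non-arithmetic hyperbolic $n$-manifold that contains a connected $\delta$-dense geodesic hypersurface.
\end{theorem}

A hypersurface is \emph{strongly filling} if any two points of $\partial\HH^n$ are separated by the boundary of one of its lifts.

\begin{cor}\label{well}
For every $n\geq3$, there is a closed non-arithmetic hyperbolic $n$-manifold with a connected geodesic hypersurface that is well-distributed and strongly filling.
\end{cor}

One may instead try to detect arithmeticity by counting. Hu and Zhang \cite{HZ} prove that a non-arithmetic ball quotient $X$ of complex dimension $n$ has at most $C_n\vol(X)$ maximal complex totally geodesic submanifolds. Linear growth is also the most that finite covers of a fixed non-arithmetic real hyperbolic manifold can achieve, since a cover of degree $d$ multiplies the count by at most $d$. Nevertheless, the linear bound fails for real hyperbolic manifolds by a power of the volume. Let $N_r(M)$ denote the number of maximal geodesic submanifolds of codimension $r$.

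\begin{theorem}\label{count}
Let $1\leq r\leq n-2$ and suppose that $r(r+3)>n$. There are $c>0$ and closed non-arithmetic hyperbolic $n$-manifolds $X_j$ with $\vol(X_j)\to\infty$ and
\[
N_r(X_j)\geq c\,\vol(X_j)^{r(r+3)/n}.
\]
\end{theorem}

The hypothesis always holds for $r=n-2$, which gives the following.

\begin{cor}
For every $n\geq3$, there are closed non-arithmetic hyperbolic $n$-manifolds of arbitrarily large volume with at least $c_n\vol^{\,n-1-2/n}$ maximal geodesic surfaces. In dimension $3$ the exponent is $4/3$. Thus a linear bound fails in every dimension, and no bound $C_n\vol^A$ holds with $A$ independent of $n$.
\end{cor}

We do not claim that these exponents are optimal. In the other direction, Lindenstrauss and Mohammadi \cite{LM} bound the number of geodesic surfaces in a hybrid $3$-manifold from above, in terms of geometric data that include its volume and spectral gap.

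\subsection{Doubling along hypersurfaces that are far apart}
The manifolds of Theorem \ref{dense} come from the inbreeding construction of Agol \cite{Ag}, Belolipetsky--Thomson \cite{BT} and Bergeron--Haglund--Wise \cite{BHW}. One cuts an arithmetic manifold along two hypersurfaces $\Sigma_1,\Sigma_2$ and doubles. A dense hypersurface $S$ of the arithmetic manifold then continues by reflection at each cut. Reflections in one of the cuts produce only finitely many new hypersurfaces, so $S$ closes up if none of the new ones meets both cuts. We arrange this in a finite cover where the new hypersurfaces have bounded size while the lifts of $S$ are very large. The same difference in size lets us reglue the cover so that the whole preimage of $S$ becomes connected.

\subsection{Submanifolds that avoid a wall}
The manifolds of Theorem \ref{count} are hybrids in the sense of Gromov--Piatetski-Shapiro \cite{GPS}. We use a congruence cover of degree $O(q^{2n})$ in which the inner products of certain vectors with all the cutting walls lie in a single residue class. A good choice of this class forces the corresponding submanifold to miss every wall, and there are about $q^{2r(r+3)}$ choices. To obtain maximality, we take submanifolds that only just miss the walls. A density and compactness argument, followed by strong approximation, shows that every larger rational subspace crosses a wall obliquely. It then cannot close up, by the angle rigidity discovered by Fisher--Lafont--Miller--Stover \cite{FLMS}.

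Section \ref{prelim} collects the background. Section \ref{secdense} proves Theorem \ref{dense} and Corollary \ref{well}, and Section \ref{seccount} proves Theorem \ref{count}.

\section{Preliminaries}\label{prelim}

\subsection{Arithmetic lattices}
Throughout, $k=\Q(\sqrt2)\subset\R$, $\OO=\Z[\sqrt2]$, and $\sigma$ is the nontrivial automorphism of $k$. Taking norms shows that for every positive integer $N$,
\begin{equation}\label{norm}
a\in N\OO,\ a\neq0\quad\Longrightarrow\quad |a|\,|a^\sigma|\geq N^2 .
\end{equation}
As in Millson \cite{Mi}, we use \eqref{norm} to make hyperplanes disjoint.

Let $(V,Q)$ be a quadratic space over $k$ of signature $(n,1)$ such that $Q^\sigma$ is positive definite. In particular $Q$ has no nontrivial zero in $V$. Write $Q(x)=\ip xx$, and regard $\HH^n$ as one sheet of $\{Q=-1\}$ in $V_\R=V\otimes_k\R$. A vector is \emph{timelike} if $Q$ is negative on it. For an integral $\OO$-lattice $L\subset V$, let $\Gamma(L,N)$ be the group of isometries of $L$ that preserve $\HH^n$ and act trivially on $L/NL$. It is a cocompact arithmetic lattice, and it is torsion-free and orientation-preserving when $3\mid N$.

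We identify a totally geodesic subspace of $\HH^n$ with its linear span, and call it \emph{rational} if the span is defined over $k$. If $\Gamma=\Gamma(L,N)$ and $K$ is rational, the stabilizer $\Gamma_K$ acts cocompactly on $K$, and the orbit $\Gamma K$ is locally finite.

\subsection{Density, separability and approximation}
Grassmann bundles carry the Sasaki metric. Thus the projection to the base is $1$-Lipschitz, and the preimage of a $\delta$-dense hypersurface in a cover is $\delta$-dense.

\begin{theorem}[Mozes--Shah \cite{MS}; see \cite{Lo}]\label{ms}
In a closed hyperbolic manifold of dimension at least $3$, for each $\delta>0$, all but finitely many geodesic hypersurfaces are $\delta$-dense.
\end{theorem}

Quasiconvex subgroups of $\Gamma(L,N)$ are separable by \cite{BHW}. Minasyan's theorem \cite{Min} therefore gives the following.

\begin{theorem}\label{sep}
If $H_1,\dots,H_s$ are quasiconvex subgroups of $\Gamma=\Gamma(L,N)$ and $\gamma\in\Gamma$, then $\gamma H_1\cdots H_s$ is closed in the profinite topology of $\Gamma$.
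\end{theorem}

\begin{theorem}[Hasse--Minkowski and strong approximation {\cite[\S66, \S104]{OM}}]\label{sa}
Let $Q$ be a nondegenerate quadratic form over $k$ in at least $4$ variables, indefinite at some real place, and let $a\in k^\times$. If the quadric $Q=a$ has points over every completion of $k$, then its $k$-points are dense in its points over the finite adeles.
\end{theorem}

\begin{theorem}[Ekedahl \cite{Ek}; see {\cite[Theorem 3.3]{Bh}}]\label{ek}
Let $Y\subset\mathbb A^m_\Z$ be a closed subscheme of codimension at least $2$, and let $B\subset\R^m$ be a box. The number of points of $\Z^m\cap RB$ that reduce into $Y(\mathbb F_p)$ for some prime $p>z$ is $O(R^m/z+R^{m-1})$, with a constant depending only on $Y$ and $B$.
\end{theorem}

\subsection{Limit sets of pieces}
We view points at infinity as isotropic lines.

\begin{lem}\label{span}
Let $U\subset\HH^n$ be a totally geodesic subspace of dimension at least $2$. Let $C$ be the closure of a component of the complement in $U$ of a locally finite family of disjoint hyperplanes of $U$. If a discrete group $\Delta$ acts cocompactly on $C$, then every nonempty open subset of its limit set $\Lambda$ spans $U$.
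\end{lem}
\begin{proof}
By cocompactness, $\Lambda$ is the ideal boundary of $C$. It contains a hemisphere of $\partial U$ or the boundaries of two distinct hyperplanes of $U$, so it spans $U$. Hence $\Delta$ is non-elementary and $\Lambda$ is perfect. Given a nonempty open $O\subset\Lambda$, choose $g\in\Delta$ with repelling point in $O$. Choose a finite spanning subset of $\Lambda$ that omits the attracting point. A large power of $g^{-1}$ moves this subset into $O$.
\end{proof}

\section{A dense hypersurface does not force arithmeticity}\label{secdense}

\subsection{Quotients in which hypersurface groups are finite}
The next lemma is in the spirit of the weak separation theorem of Agol--Groves--Manning \cite{AGM}. In our setting it has a short proof.

\begin{lem}\label{quot}
Let $\Gamma=\Gamma(L,N)$ with $3\mid N$, and let $\mathcal F$ be a finite union of $\Gamma$-orbits of rational hyperplanes. Let $h\in\Gamma$ be a nontrivial element whose axis $\ell$ lies in no member of $\mathcal F$. Then $\Gamma$ has a virtually abelian quotient in which $h$ has infinite order and $\Gamma_K$ has finite image for every $K\in\mathcal F$.
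\end{lem}
\begin{proof}
Choose a rational hyperplane $A$ crossing $\ell$ transversally. We claim that there is $m$ such that, for $|j|\geq m$, the hyperplanes $A$ and $h^jA$ are disjoint and no member of $\mathcal F$ meets both. Disjointness holds because $h^jA$ converges to an endpoint of $\ell$ as $j\to\pm\infty$. If the second assertion failed, then after translating by powers of $h$ we would find members of $\mathcal F$ containing segments that converge to $\ell$. By local finiteness one member would contain $\ell$. This proves the claim.

Put $A_1=A$, $A_2=h^mA$ and $B=\langle h^{2m}\rangle$. Let $Z$ be the set of $\gamma\in\Gamma$ with at least one of the following properties:
\begin{enumerate}
\item[(a)] $\gamma A_2$ meets $A_1$, or some $\gamma A_i$ meets $A_i$ without being equal to it;
\item[(b)] a member of $\mathcal F$ meets both $A_1$ and $\gamma A_2$;
\item[(c)] some $\gamma A_i$ meets $\ell$ and is not in the orbit $BA_i$.
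\end{enumerate}
By cocompactness of the stabilizers and local finiteness, $Z$ is a finite union of sets of the forms
\[
\Gamma_{A_j}\gamma\Gamma_{A_i},\qquad \Gamma_{A_1}\Gamma_K\gamma\Gamma_{A_2}\ \ (K\in\mathcal F),\qquad B\gamma\Gamma_{A_i}.
\]
So $BZ$ is profinitely closed by Theorem \ref{sep}. The claim gives $B\cap Z=\emptyset$, that is, $1\notin BZ$. Choose a finite-index normal subgroup $\Gamma''$ disjoint from $BZ$. Then $\Gamma'=B\Gamma''$ is disjoint from $Z$.

By (a), $A_1$ and $A_2$ project to disjoint embedded hypersurfaces of $\Gamma'\backslash\HH^n$. Recording the order in which a loop crosses them defines a homomorphism
\[
\psi:\Gamma'\to D_\infty=\langle s_1,s_2\mid s_1^2,s_2^2\rangle .
\]
By (c), $\psi(h^{2m})$ is conjugate to $s_1s_2$. By (b), the projection of each $K\in\mathcal F$ misses one of the two hypersurfaces, so $\psi(\Gamma'\cap\Gamma_K)$ has order at most $2$.

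Let $J$ be the set of $x\in\Gamma''$ with $\psi(\gamma x\gamma^{-1})=1$ for all $\gamma\in\Gamma$. It is a normal subgroup of $\Gamma$. The maps $x\mapsto\psi(\gamma x\gamma^{-1})$, with $\gamma$ running over coset representatives of $\Gamma''$, embed $\Gamma''/J$ in a finite power of $D_\infty$. Since $\mathcal F$ is $\Gamma$-invariant, $\Gamma''\cap\Gamma_K$ has finite image in each coordinate. Thus $\Gamma/J$ is the required quotient.
\end{proof}

\subsection{The arithmetic model}
Let $L=\OO^{n+1}$ with $Q=-\sqrt2x_0^2+x_1^2+\dots+x_n^2$, and put
\[
e_1=(0,1,0,\dots,0),\qquad e_2=(1,1+2\sqrt2,0,\dots,0).
\]
Then
\begin{equation}\label{gram}
Q(e_1)=1,\qquad Q(e_2)=3(3+\sqrt2),\qquad \ip{e_1}{e_2}=1+2\sqrt2 .
\end{equation}
Since $\ip{e_1}{e_2}^2=9+4\sqrt2>Q(e_2)$, the hyperplanes $E_i=e_i^\perp$ are disjoint. Let $\rho_i$ be the reflection in $E_i$.

Fix $\Gamma=\Gamma(L,N)$, where $N$ is large, $3\mid N$, and $N\rho_iL\subset L$ for $i=1,2$. The group $\Gamma_i=\langle\Gamma,\rho_i\rangle$ preserves $L+\rho_iL$, so it contains $\Gamma$ with finite index. For $\gamma\in\Gamma$, the number $\ip{\gamma e_i}{e_j}-\ip{e_i}{e_j}$ lies in $N\OO$ and has bounded conjugate. By \eqref{norm} it is zero or very large. If it is zero and $i=j$, then $Q(\gamma e_i-e_i)=0$, so $\gamma e_i=e_i$. Hence $E_1,E_2$ project to disjoint, embedded, cooriented hypersurfaces $T_1,T_2$ of $M_0=\Gamma\backslash\HH^n$. Put $T=T_1\cup T_2$ and $\mathcal T=\Gamma E_1\cup\Gamma E_2$.

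We may assume $\delta$ is so small that the $5\delta$-neighborhood of $T$ is an embedded collar. The rational hyperplanes orthogonal to $E_1$ do not form a locally finite family, so they lie in infinitely many $\Gamma$-orbits. By Theorem \ref{ms}, we can choose one of them, $H$, such that
\[
S=\Gamma_H\backslash H\ \text{ is $\delta$-dense in $M_0$},\qquad (\Gamma_1H\cup\Gamma_2H)\cap\mathcal T=\emptyset .
\]
The family $\mathcal K=(\Gamma_1H\cup\Gamma_2H)\setminus\Gamma H$ is a finite union of $\Gamma$-orbits. In a finite cover of $M_0$, we call the projection of a member of $\mathcal K$ a \emph{stray} hypersurface, and a component of the preimage of $T$ a \emph{cut}.

The preimage of $T$ in the manifold $S$ is nonempty. Call its components \emph{seams}, and call the components of $S$ cut along them \emph{pieces}. For a finite cover $\widehat M\to M_0$, write $\widehat S=S\times_{M_0}\widehat M$ for the preimage of $S$. A \emph{patch} is a component of the preimage of a piece. Connectedness always refers to these manifolds, and not to their immersed images.

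\begin{lem}\label{sizes}
There is $C$ such that, for every $d$, some finite regular cover $\widehat M\to M_0$ has the following properties. Every cut and every stray hypersurface covers its projection with degree at most $C$. Every patch covers its piece with degree at least $d$.
\end{lem}
\begin{proof}
Let $a$ be a piece, and let $\Lambda_a\subset\partial H$ be the limit set of $\pi_1(a)\leq\Gamma_H$. For $K\in\mathcal K\cup\mathcal T$ we have $K\neq H$, so $\partial K\cap\Lambda_a$ is nowhere dense in $\Lambda_a$ by Lemma \ref{span}. By local finiteness, the pairs of distinct points of $\Lambda_a$ whose geodesic lies in no such $K$ form a dense open set. Pairs of fixed points are dense in $\Lambda_a\times\Lambda_a$, so some $h_a\in\pi_1(a)$ has such a geodesic as its axis.

Apply Lemma \ref{quot} to each $h_a$, with $\mathcal F=\mathcal K\cup\mathcal T$, and map $\Gamma$ to the product of the quotients. The groups $\Gamma_K$ have images of order at most some $C$. The product is residually finite, so it has a finite quotient in which every $h_a$ has order at least $d$. Take the corresponding cover.
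\end{proof}

\subsection{Making the preimage connected}

\begin{lem}\label{reglue}
There is a finite cover $M_1\to M_0$ with cuts $\Sigma_1,\Sigma_2$ over $T_1,T_2$ such that
\begin{enumerate}
\item no stray hypersurface meets both $\Sigma_1$ and $\Sigma_2$;
\item the preimage of $S$, cut along $\Sigma_1\cup\Sigma_2$, is connected.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\widehat M$ from Lemma \ref{sizes} with $d$ large. Each cut meets a bounded number of stray hypersurfaces, and each stray hypersurface meets a bounded number of cuts, with bounds independent of $d$. There are at least $d/C$ cuts over $T_2$. So we can choose $\Sigma_1,\Sigma_2$ in $\widehat M$ satisfying (1).

Call a cut \emph{frozen} if it is $\Sigma_1$ or $\Sigma_2$, or if it meets a stray hypersurface that meets $\Sigma_1$. The number of frozen cuts is bounded independently of $d$. Cut $\widehat M$ along all the other cuts. Each of them gives a positive and a negative \emph{face}. Suppose we pair the positive faces over each $T_i$ with the negative ones, and glue each pair by an isomorphism of covers of $T_i$. The result is again a cover of $M_0$. It still satisfies (1), because the stray hypersurfaces through $\Sigma_1$ have not been cut. We now choose the gluing so as to obtain (2).

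Let $s$ be a seam, with the piece $a$ on its positive side and the piece $b$ on its negative side; possibly $a=b$. All patches over $a$ have the same degree $d_a\geq d$, and similarly for $b$. Say that a patch \emph{touches} a face \emph{along $s$} if one of its boundary components over $s$ lies in that face. Considering the lifts of one point of $s$, we obtain three facts for large $d$.
\begin{enumerate}
\item[(i)] Each patch over $a$ touches at least $d_a/2C$ positive faces along $s$, and each patch over $b$ touches at least $d_b/2C$ negative faces along $s$. The factor $2$ allows for the frozen cuts.
\item[(ii)] Each face is touched along $s$ by at most $C$ patches.
\item[(iii)] If a patch $x$ touches a positive face along $s$, and a patch $y$ touches a negative face along $s$, then some gluing of these faces joins $x$ to $y$. Indeed, the deck group is transitive on the lifts of the chosen point.
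\end{enumerate}

List the patches over $a$ as $x_1,x_2,\dots$ and those over $b$ as $y_1,y_2,\dots$. Repeat the shorter list periodically until both have the same length $m$. Form the path $x_1y_1x_2y_2\cdots x_my_m$ and label its edges by $s$. Call their ends at the $x_i$ positive and their ends at the $y_i$ negative. A patch over $a$ carries at most $2(1+d_a/d_b)\leq4d_a/d$ of these positive ends, and a patch over $b$ carries at most $4d_b/d$ of these negative ends. Since $S$ is connected, the union of these paths over all seams is a connected graph on the set of patches.

To each end of each edge we want to assign a face of the same sign, touched by the corresponding patch along the label, with no face used twice. Let every end spread weight $1$ evenly over the faces available to it. If there are $\nu$ seams, then by (i) and (ii) every face receives weight at most
\[
\nu C\cdot\frac{8C}{d}\leq1 .
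\]
So the assignment exists by Hall's marriage theorem. For each edge, glue its two faces as in (iii). Over each $T_i$, equally many positive and negative faces remain, and they are isomorphic covers of $T_i$. Glue them arbitrarily. All patches are now joined without crossing a frozen cut, which gives (2).
\end{proof}

\subsection{The proof of Theorem \ref{dense}}
\begin{proof}
Cut $M_1$ along $\Sigma_1\cup\Sigma_2$ to obtain a compact manifold $Y$ with totally geodesic boundary. Let $S_Y\to Y$ be the connected manifold in Lemma \ref{reglue}(2). By the choice of $\delta$, it meets every component of $Y$, so $Y$ is connected. Let $M$ be the double of $Y$.

\emph{The manifold $M$ is not arithmetic.} The universal cover of $Y$ is a convex subset of $\HH^n$ whose boundary contains hyperplanes $\gamma_1E_1$ and $\gamma_2E_2$ with $\gamma_i\in\Gamma$. The product $g$ of the reflections in these hyperplanes belongs to $\pi_1(M)$. Its eigenvalues $\lambda^{\pm1}\neq1$ satisfy
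\[
\lambda+\lambda^{-1}=\frac{4\ip{\gamma_1e_1}{\gamma_2e_2}^2}{3(3+\sqrt2)}-2 .
\]
By \eqref{gram}, $\ip{\gamma_1e_1}{\gamma_2e_2}\equiv1+2\sqrt2$ modulo the prime $3\OO$. So $\lambda+\lambda^{-1}$ is not an algebraic integer. But $\lambda^{\pm1}$ are eigenvalues of $\operatorname{Ad}g$, and in an arithmetic lattice all such eigenvalues are algebraic integers.

\emph{The hypersurface closes up.} Let $\mathcal S$ consist of the preimage of $S$ in $M_1$ together with, for $i=1,2$, those stray hypersurfaces that come from $\Gamma_iH$ and meet $\Sigma_i$. By Lemma \ref{reglue}(1), the sheets of $\mathcal S$ passing through a point of $\Sigma_i$ are exactly the sheets of $\Gamma_iH$ through that point. They are transverse to $\Sigma_i$. The reflection in any lift of $\Sigma_i$ belongs to $\Gamma_i$, so it permutes them. Consequently every sheet of $\mathcal S$ arriving at $\partial Y$ continues geodesically as a sheet of the mirror image of $\mathcal S$. The double of $\mathcal S$ is therefore a finite union of geodesic hypersurfaces of $M$.

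\emph{One component is dense.} Since $H$ is orthogonal to $E_1$, the manifold $S_Y$ meets $\partial Y$ orthogonally somewhere. There it continues into its own mirror image. Thus $S_Y$ and its mirror image lie in a single connected geodesic hypersurface $S'$ of $M$.

Take a tangent hyperplane of $M$, based in $Y$ by symmetry. Parallel transport over a distance at most $2\delta$ moves it to distance at least $2\delta$ from $\partial Y$. The preimage of $S$ is $\delta$-dense in $M_1$, so a further path of length at most $\delta$, necessarily lying over $Y$, joins it to a tangent space of $S_Y$. Hence $S'$ is $3\delta$-dense. Since $\delta$ was arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{well}]
The passage from density to these two properties is as in Lowe \cite{Lo} and Han \cite{Han}, respectively. A small regular cube centered at $p\in\HH^n$ remains a combinatorial cube containing $p$ when its bounding hyperplanes are slightly perturbed. A hyperplane orthogonal to a geodesic still crosses it transversally after a small perturbation. By homogeneity, the size of the perturbations allowed depends only on $n$. Apply Theorem \ref{dense} with a smaller $\delta$.
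\end{proof}

\section{The number of maximal submanifolds can be superlinear}\label{seccount}

Fix $1\leq r\leq n-2$. Let $V_0=k^n$ carry the form $-\sqrt2x_0^2+x_1^2+\dots+x_{n-1}^2$, and fix representatives of the finitely many isometry classes in the genus of $\OO^n$. Let $L_0$ be one of them, to be chosen later. It is integral, and unimodular at every odd prime. Put
\[
V=V_0\perp ke,\qquad L=L_0\perp\OO e,\qquad Q(e)=1 .
\]
Let $q\equiv\pm3\pmod8$ be a large prime, so that $\OO/q\OO$ is a field with $q^2$ elements. All constants below are independent of $q$.

\subsection{The hybrids}
Let $\Gamma=\Gamma(L,3)$, and define
\[
\Gamma_q=\{\gamma\in\Gamma:\gamma e\in e+qL\},\qquad \mathcal E=\{u\in e+qL:Q(u)=1\}.
\]
The equation $Q=1$ has at most $2q^{2n}$ solutions in $L/qL$, so $[\Gamma:\Gamma_q]\leq2q^{2n}$. Expanding $Q(u)=1$ shows that the elements of $\mathcal E$ are exactly the vectors
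\begin{equation}\label{walls}
u=qx+(1+q^2y)e,\qquad x\in L_0,\quad y\in\OO,\quad Q(x)+2y+q^2y^2=0 .
\end{equation}

Call the hyperplanes $u^\perp$ with $u\in\mathcal E$ \emph{walls}, and the components of their complement \emph{chambers}. For distinct $u,u'\in\mathcal E$, the number $\ip u{u'}-1$ is a nonzero element of $q\OO$ whose conjugate has absolute value at most $2$. By \eqref{norm}, $|\ip u{u'}|\geq q^2/2-1$. Hence the walls are disjoint, and their mutual distances tend to infinity with $q$. The reflection in a wall maps $\mathcal E$ to $-\mathcal E$, so it permutes the walls.

For $u\in\mathcal E$, write $L=L_u\perp\OO u$ and $V=V_u\perp ku$. The stabilizer of $u^\perp$ in $\Gamma_q$ is $\Gamma(L_u,3)$. Let $\Sigma_u=\Gamma(L_u,3)\backslash u^\perp$. Inside $V_\R$, consider the second lattice and $k$-structure
\[
L'_u=L_u\perp\OO\sqrt3\,u,\qquad V'_u=V_u\perp k\sqrt3\,u .
\]
For $\gamma\in\Gamma(L'_u,3)$, the number $\ip{\gamma u}u$ lies in $1+3\OO$ and has conjugate in $[-1,1]$. By \eqref{norm}, either $\gamma u=u$ or $|\ip{\gamma u}u|\geq7/2$. So $\Sigma_u$ also embeds, with two sides, in $\Gamma(L_u',3)\backslash\HH^n$. Cutting along it gives a compact manifold $B_u$ bounded by two copies of $\Sigma_u$.

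Cut $\Gamma_q\backslash\HH^n$ along every component $\Sigma_u$ of the image of the walls, and insert $B_u$ there, gluing by the identity of $\Sigma_u$. This gives a closed hyperbolic manifold $X_q$, possibly disconnected. The unit vectors of $L$ form finitely many $\Gamma$-orbits. So the $B_u$ have finitely many isometry types, and we insert $O([\Gamma:\Gamma_q])$ of them. Therefore
\begin{equation}\label{volume}
\vol(X_q)\leq Cq^{2n}.
\end{equation}
Each component of $X_q$ contains an embedded one-sided collar of some $\Sigma_u$ whose width tends to infinity with $q$. Its volume therefore tends to infinity as well.

Given a chamber $\mathcal C$, we identify the universal cover of the corresponding component of $X_q$ with $\HH^n$ by extending the identity map of $\mathcal C$. The next lemma is a form of the closure rigidity and angle rigidity of \cite{FLMS}. We include a proof.

\begin{lem}\label{angle}
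Let $U$ be a totally geodesic subspace that meets a chamber $\mathcal C$ and projects to a geodesic submanifold of $X_q$. Suppose that $U$ is a hyperplane or contains a timelike vector of $V$. Then $U$ is rational, and it is orthogonal to every wall that it meets. Moreover, every component of $X_q$ is non-arithmetic.
\end{lem}
\begin{proof}
The stabilizer $\Delta$ of $U\cap\overline{\mathcal C}$ in the deck group acts cocompactly on this set and lies in $\Gamma_q$. By Lemma \ref{span}, its limit set spans $U$. If $z\in U\cap V$ is timelike, then the span of $\Delta z$ contains the limit set and so equals $U$. If $U$ is a hyperplane, then $U^\perp$ is the fixed space of a subgroup of index at most $2$ in $\Delta$, because a fixed vector is orthogonal to the limit set. In both cases $U$ is rational.

Suppose $U$ meets a wall $u^\perp$ of $\mathcal C$. Then $U_0=U\cap u^\perp$ contains a timelike vector of $V_u$. In the universal cover of $X_q$, the region across this wall covers a component of $B_u$, and its stabilizer preserves $V'_u$. The preceding argument shows that $U$ is also rational for $V'_u$. So the line $U\cap U_0^\perp$ is rational for both $k$-structures. It is spanned by $z+u$ for some $z\in u^\perp$, and we get $z\in V_u$ and $\sqrt3z\in V_u$. Since $\sqrt3\notin k$, we have $z=0$. Thus $u\in U$, which means that $U$ is orthogonal to the wall.

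The reflection in this wall preserves $U$, permutes the walls, and takes $\mathcal C$ to the adjacent chamber. Orthogonality therefore propagates from chamber to chamber, and holds at every wall meeting $U$.

If a component of $X_q$ were arithmetic, its commensurator would be dense. Some translate of a wall by the commensurator would then cross a wall of $\mathcal C$ obliquely and project to a geodesic hypersurface. We have just shown this to be impossible.
\end{proof}

\subsection{Subspaces that only just miss the walls}
Suppose that $w_1,\dots,w_r\in L_0$ have Gram matrix $W$, and let $t\in\OO^r$. Put
\begin{equation}\label{data}
\theta=q^{-2}t,\qquad v_i=q^{-1}w_i+\theta_ie,\qquad G=q^{-2}W+\theta\theta^T .
\end{equation}
Then $G$ is the Gram matrix of the $v_i$. For $u$ as in \eqref{walls}, the vector $b(u)=(\ip{v_i}u)_i$ satisfies
\begin{equation}\label{residue}
b(u)_i=\theta_i+\ip{w_i}x+t_iy,\qquad\text{so}\qquad b(u)\in\theta+\OO^r .
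\end{equation}

For $G$ positive definite, $b\in\R^r$, and a nonzero subspace $A\subset\R^r$, set
\[
|b|_{G,A}=\max\{a^Tb: a\in A,\ a^TGa=1\},\qquad |b|_G=|b|_{G,\R^r}=(b^TG^{-1}b)^{1/2}.
\]
Thus $|b(u)|_{G,A}$ is the length of the orthogonal projection of $u$ to $\{\sum a_iv_i:a\in A\}$. Embed $k$ in $k_\infty=\R\times\R$ by $a\mapsto(a,a^\sigma)$. We use the same notation for the two components of any element of $k_\infty$.

\begin{lem}\label{open}
There are a finite set $\mathcal Y\subset4\OO^r$ containing $0$ and a nonempty bounded open set $\Omega\subset\Sym_r(k_\infty)\times k_\infty^r$ with the following properties. The matrices $G,G^\sigma$ are uniformly positive definite for $(G,\theta)\in\Omega$, and:
\begin{enumerate}
\item $|\theta|_G>1$ and $|\theta^\sigma|_{G^\sigma}<1$;
\item no $b\in\theta+\OO^r$ satisfies both $|b|_G\leq1$ and $|b^\sigma|_{G^\sigma}\leq1$;
\item for every nonzero proper subspace $A\subset\R^r$, some $b\in\theta+\mathcal Y$ satisfies $0<|b|_{G,A}<1$ and $|b^\sigma|_{G^\sigma}<1$.
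\end{enumerate}
\end{lem}
\begin{proof}
Choose $\xi\in\R^r$ of Euclidean length $1/4$ whose coordinates are linearly independent over $k$. It is not orthogonal to any nonzero subspace defined over $k$, and it lies in no proper one. Consider the base point $G=G^\sigma=I/16$, $(\theta,\theta^\sigma)=(\xi,0)$.

Let $A\subset\R^r$ be a nonzero proper subspace, with Euclidean orthogonal complement $D$. At the base point, (3) asks for $\beta\in4\OO^r$ with
\begin{equation}\label{block}
0<\operatorname{dist}(\xi+\beta,D)<1/4,\qquad \|\beta^\sigma\|<1/4 .
\end{equation}
If $D$ is defined over $k$, take $\beta=0$. Otherwise, let $R\subset k^r$ be the smallest $k$-subspace with $D\subset R_\R$, so that $D\neq R_\R$. The group $(D\times\{0\})+(R\cap4\OO^r)$ is dense in $R_\R\times R^\sigma_\R$. Indeed, a character that is trivial on $R\cap4\OO^r$ has the form $\exp(2\pi i\operatorname{Tr}f)$ with $f$ a $k$-linear form on $R$. If it is also trivial on $D\times\{0\}$, then $f$ vanishes on $D$, so $f=0$ by minimality of $R$.

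It follows that the points $\xi+\beta$ with $\beta\in R\cap4\OO^r$ and $\|\beta^\sigma\|<1/4$ are dense in the affine space $(\xi+R_\R)/D$. This space has positive dimension. Its distance from the origin is less than $1/4$, since $\xi$ is not orthogonal to $R_\R$. So \eqref{block} has a solution.

For fixed $\beta$, the inequalities in (3) are open in $(A,G,\theta)$. By compactness of the Grassmannians, one finite set $\mathcal Y$ gives (3) on a neighborhood of the base point. Shrink this neighborhood, and let $\Omega$ be the part of it where $|\theta|_G>1$. Then (1) holds. If $b=\theta+\beta$ violated (2), we would have $\|\beta\|,\|\beta^\sigma\|<1$. Then $\beta=0$ by \eqref{norm}, contradicting (1).
\end{proof}

\subsection{Counting Gram matrices}
For $W\in\Sym_r(\OO)$ and $t\in\OO^r$, define $G,\theta$ by \eqref{data}. For $\beta\in\mathcal Y$, put
\begin{equation}\label{wbeta}
W_\beta=W-\beta t^T-t\beta^T-q^2\beta\beta^T=q^2\bigl(G-(\theta+\beta)(\theta+\beta)^T\bigr).
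\end{equation}
Call $(W,t)$ \emph{good} if $(G,\theta)\in\Omega$, $W\equiv I\pmod 8$, and every $W_\beta$ has corank at most $1$ modulo every odd prime of $\OO$.

\begin{lem}\label{sieve}
For large $q$, there are at least $cq^{2r(r+3)}$ good pairs.
\end{lem}
\begin{proof}
In the coordinates $(q^{-2}W,q^{-2}t)$, the set $\Omega$ contains a fixed product of boxes $\Omega_1\times\Omega_2$. There are at least $cq^{4r}$ choices of $t\in q^2\Omega_2$. Fix one, and identify $\Sym_r(\OO)$ with $\Z^m$, where $m=r(r+1)$. It suffices to find $cq^{2m}$ suitable $W\in q^2\Omega_1$, uniformly in $t$. For $r=1$ the corank condition is vacuous, so assume $r\geq2$.

For an odd prime $\pp$, let $\mu_\pp$ be the proportion of $W$ modulo $\pp$ for which all the $W_\beta$ have corank at most $1$. The symmetric matrices of corank at least $2$ form a subvariety of codimension $3$. Hence $\mu_\pp\geq1-C|\OO/\pp|^{-3}$. Also $\mu_\pp\geq|\OO/\pp|^{-m/2}$ when $\pp\nmid q$: we can choose $W$ so that $G$ is invertible modulo $\pp$, and then \eqref{wbeta} has corank at most $1$. Thus $\prod_\pp\mu_\pp$ is bounded below independently of $t$ and of large $q$.

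Fix $z$. By the Chinese remainder theorem, for large $q$ at least $c_1q^{2m}$ matrices $W\in q^2\Omega_1$ satisfy the conditions at all primes of $\OO$ over rational primes $p\leq z$. Here $c_1>0$ does not depend on $z$.

Each $W_\beta$ is a translate of $W$ and lies in $q^2B$ for a fixed box $B$. Apply Theorem \ref{ek} to the image of the locus of corank at least $2$ under the finite map $\mathbb A^m_\OO\to\mathbb A^m_\Z$. It shows that the remaining primes exclude $O(q^{2m}/z+q^{2m-2})$ matrices. Now take $z$ large.
\end{proof}

\begin{lem}\label{represent}
If $(W,t)$ is good, then $W$ is the Gram matrix of a basis of a primitive sublattice of some lattice in the genus of $\OO^n\subset V_0$.
\end{lem}
\begin{proof}
By Lemma \ref{open}(1), $W$ has signature $(r-1,1)$ and $W^\sigma$ is positive definite. So $W$ is represented at both real places. At the prime over $2$, the congruence $W\equiv I\pmod8$ and the binomial series give an invertible symmetric square root of $W$. Hence $W$ is equivalent to $I$ and is represented by an orthogonal summand.

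At an odd prime, the case $\beta=0$ of goodness gives $W\cong W'\perp\langle a\rangle$ with $W'$ unimodular of rank $r-1$. A unimodular lattice of rank at least $2$ over $\OO_\pp$ represents every unit, so $W'$ splits off from $\OO_\pp^n$. The complement is unimodular of rank $n-r+1\geq3$. It contains a hyperbolic plane, and so represents $a$ primitively.

By Hasse--Minkowski, some $w_1,\dots,w_r\in V_0$ have Gram matrix $W$. By Witt's theorem, for each $\pp$ they are a basis of a primitive sublattice of $g_\pp\OO_\pp^n$ for some local isometry $g_\pp$. We can take $g_\pp=1$ for almost all $\pp$. The lattices $g_\pp\OO_\pp^n$ are the completions of the required lattice.
\end{proof}

For each $q$, we now choose the representative $L_0$ that works for the largest number of good pairs, and discard the other pairs. At least $cq^{2r(r+3)}$ remain. For each of them, choose $w_i\in L_0$ as in Lemma \ref{represent}, and let $P\subset V$ be the $k$-span of the vectors $v_i$ in \eqref{data}. Since $G$ is positive definite, $P^\perp$ is a rational subspace of $\HH^n$ of codimension $r$.

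\begin{lem}\label{distinct}
Each $P^\perp$ lies in a chamber, and so projects to a geodesic submanifold of $X_q$. Each such submanifold arises from a bounded number of pairs $(W,t)$.
\end{lem}
\begin{proof}
For $u\in\mathcal E$, definiteness of $Q^\sigma$ gives $|b(u)^\sigma|_{G^\sigma}\leq1$. By \eqref{residue} and Lemma \ref{open}(2), $|b(u)|_G>1$. So the projection of $u$ to $P^\perp$ is timelike, and $u^\perp$ misses $P^\perp$ in $\HH^n$. The closed image of $P^\perp$ in $\Gamma_q\backslash\HH^n$ is thus unaffected by the cutting.

Suppose that $(W,t)$ and $(W',t')$ give the same submanifold, so that $P'=\gamma P$ for some $\gamma\in\Gamma_q$. The lattice
\[
\widehat L=q^{-1}L+q^{-2}\OO e=q^{-1}L_0\perp q^{-2}\OO e
\]
is $\Gamma_q$-invariant. By primitivity of the $w_i$, the $v_i$ form a basis of $P\cap\widehat L$. Hence $v'_i=\sum_jJ_{ij}\gamma v_j$ for a matrix $J$ over $\OO$. Since $\gamma^{-1}e\in\mathcal E$, we obtain
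\[
G'=JGJ^T,\qquad \theta'=J\,b(\gamma^{-1}e)\in J\theta+\OO^r .
\]
The first equation bounds $J$ and $J^\sigma$, which leaves a bounded number of choices for $J$. As $\Omega$ is bounded, the second leaves a bounded number of choices for $\theta'$. Finally, $(G',\theta')$ determines $(W',t')$.
\end{proof}

\subsection{Every larger subspace crosses a wall obliquely}

\begin{lem}\label{local}
For every $\beta\in\mathcal Y$ and every prime $\pp$ of $\OO$, there is $u_\pp\in e+qL_\pp$ with $Q(u_\pp)=1$ and $b(u_\pp)=\theta+\beta$.
\end{lem}
\begin{proof}
By \eqref{walls} and \eqref{residue}, it suffices to find $x\in L_{0,\pp}$ and $y\in\OO_\pp$ with
\begin{equation}\label{system}
Q(x)+2y+q^2y^2=0,\qquad \ip{w_i}x+t_iy=\beta_i\quad(1\leq i\leq r).
\end{equation}

Suppose first that $\pp$ is odd. The form $\widehat Q(x,y,z)=Q(x)+2yz+q^2y^2$ is nondegenerate modulo $\pp$. The inner product of $(x,y,z)$ with
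\[
\widehat w_i=(w_i,\,-\beta_i,\,t_i+q^2\beta_i)
\]
is $\ip{w_i}x+t_iy-\beta_iz$. The $\widehat w_i$ have Gram matrix $W_\beta$, and they are independent modulo $\pp$ by primitivity. So their orthogonal complement $Z$ modulo $\pp$ has dimension $n+2-r\geq4$, and its radical has dimension at most $1$. The form on $Z$ has rank at least $3$, so $Z$ is spanned by isotropic vectors outside its radical.

Again by primitivity, the coordinate $z$ does not vanish identically on $Z$. Thus one of these isotropic vectors has $z=1$. The differential of $\widehat Q|_Z$ at this vector is nonzero and kills the vector itself, so it is nonzero on $Z\cap\{z=0\}$. We have found a nonsingular solution of \eqref{system} modulo $\pp$, and Hensel's lemma lifts it.

If $\pp\mid2$, then $W$ is invertible over $\OO_\pp$. Put $x=\sum c_iw_i$ with $c=W^{-1}(\beta-yt)$. The linear equations hold, and the remaining equation is
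\[
f(y)=(\beta-yt)^TW^{-1}(\beta-yt)+2y+q^2y^2=0 .
\]
Since $\beta\in4\OO^r$, we have $f(0)\in16\OO_\pp$ and $f'(0)\in2+8\OO_\pp$. Hensel's lemma gives a root in $\OO_\pp$.
\end{proof}

\begin{lem}\label{maximal}
The geodesic submanifolds in Lemma \ref{distinct} are maximal in $X_q$.
\end{lem}
\begin{proof}
Otherwise $P^\perp$ is properly contained in a lift $U$ of a geodesic submanifold. Then $U$ contains a timelike vector of $V$. By Lemma \ref{angle}, $U=P_1^\perp$ for a nonzero proper $k$-subspace $P_1\subset P$, and $U$ is orthogonal to every wall that it meets.

Let $A\subset\R^r$ correspond to $P_1$ in the basis $v_i$. Choose $b=\theta+\beta$ by Lemma \ref{open}(3), and choose $u_\pp$ by Lemma \ref{local}. The projection of $u_\pp$ to $P_1\otimes k_\pp$ is determined by $b$, so it is a vector $u_1\in P_1$ independent of $\pp$. By the choice of $b$,
\[
0<Q(u_1)<1,\qquad Q(u_1)^\sigma<1 .
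\]
Consider the quadric $Q(z)=1-Q(u_1)$ in the $k$-space $P_1^\perp$. This space is indefinite and has dimension at least $n+2-r\geq4$. The quadric has points at both real places, and it has the point $u_\pp-u_1$ at each finite place. The conditions $u_1+z\in e+qL_\pp$ therefore define a nonempty open subset of its finite adelic points. By Theorem \ref{sa}, a $k$-point $z$ satisfies all of them. Then $u=u_1+z$ belongs to $\mathcal E$.

The wall $u^\perp$ meets $U$ because $Q(z)>0$. It is not orthogonal to $U$ because $u_1\neq0$. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{count}}
\begin{proof}
Let $\alpha=r(r+3)/n>1$. Lemmas \ref{sieve}--\ref{maximal} give at least $cq^{2n\alpha}$ maximal geodesic submanifolds of codimension $r$ in $X_q$. By \eqref{volume}, some component $X$ of $X_q$ satisfies
\[
\frac{N_r(X)}{\vol(X)}\geq c'q^{2n(\alpha-1)}\geq c''\vol(X)^{\alpha-1}.
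\]
This component is non-arithmetic by Lemma \ref{angle}, and its volume tends to infinity with $q$.
\end{proof}

\end{document}
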